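\documentclass[11pt]{article}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent{\Large\bfseries Coloring arcs on punctured surfaces}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
How many colors are needed for the simple arcs on a sphere with $n$ punctures, considered up to isotopy, if any two arcs of the same color must cross? Gaster, Greene and Vlamis placed this number, the chromatic number of the arc graph, between $\Omega(n\log n)$ and $O(n^3)$. We prove that it is $\Theta(n^3)$. The same holds for the fractional chromatic number, and on surfaces of any fixed genus. We also show that the arcs which travel monotonically above and below a line of punctures have chromatic number $\Theta(n^3/\log^2 n)$.

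\section{Introduction}

Simple arcs between punctures are the pieces from which triangulations of a surface are assembled, and the arc graph records which of them can be used together. Like the curve graph, it is a standard tool for understanding mapping class groups and Teichm\"uller spaces. Its finite subgraphs also describe how the edges of a multigraph can avoid each other in a drawing. This paper determines how its chromatic number grows with the number of punctures.

All surfaces here are orientable, of finite type and of negative Euler characteristic, and all arcs are simple and essential. The vertices of the \emph{arc graph} $\A(\Sigma)$ of a surface $\Sigma$ are the isotopy classes of arcs with endpoints at punctures. Two distinct classes are adjacent when they have representatives with disjoint interiors. To color $\A(\Sigma)$ is thus to split the arcs into families of pairwise crossing arcs. For example, a sphere with three punctures carries three disjoint arcs joining distinct punctures, and one loop at each puncture. The loop at a puncture crosses the arc joining the two others, so three colors are necessary and sufficient.

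On the sphere $S_n$ with $n\geq4$ punctures there are infinitely many arcs, and a triangulation shows that at least $3n-6$ colors are needed. Gaster, Greene and Vlamis~\cite[Theorem~1.7]{GGV} proved that the chromatic number $\chi(\A(S_n))$ is $\Omega(n\log n)$ and $O(n^3)$. To our knowledge, neither bound has been improved in the literature. Our main result closes the gap, even for the fractional chromatic number $\chi_f$.

\begin{theorem}\label{T:main}
The chromatic number and the fractional chromatic number of $\A(S_n)$ are both $\Theta(n^3)$.
\end{theorem}

Closed curves on $S_n$ behave very differently, since $\Theta(n\log n)$ colors are necessary and sufficient for them~\cite[Theorem~1.2]{GGV}.

The cubic upper bound comes from giving each pair of punctures its own set of $n-2$ colors. One might hope to save by letting different pairs share colors. We show that this never saves more than a constant factor, whichever pairs are involved.

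\begin{theorem}\label{T:pattern}
Let $H$ be a simple graph with $m\geq1$ edges whose vertices are the punctures of $S_n$. Let $\A_H$ be the subgraph of $\A(S_n)$ induced by the arcs whose endpoints form an edge of $H$. Then
\[2^{-28}\,nm\leq\chi_f(\A_H)\leq\chi(\A_H)\leq(n-2)m.\]
\end{theorem}

Our starting point is a construction of Fuladi, de Mesmay and Parlier~\cite[Lemma~4.1]{FMP}, which they used to realize all types of pants decompositions with few curves. They put the punctures on a line and specify a curve by whether it passes above or below each of them. Curves whose choices are consistently ordered are disjoint, and a family built for some of the punctures can be transplanted into a disk enclosing these punctures. We use the same two mechanisms to build families that are hard to color.

The curves in their family that enclose exactly two punctures are the boundaries of neighborhoods of \emph{monotone} arcs, that is, arcs meeting each vertical line at most once. There are $2^n-n-1$ types of monotone arcs. Let $\M_n$ be the graph on these types in which two are adjacent when they can be drawn monotonically with disjoint interiors. It is a subgraph of $\A(S_{n+1})$, and it already gives the correct exponent.

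\begin{theorem}\label{T:monotone}
The chromatic number and the fractional chromatic number of $\M_n$ are both $\Theta(n^3/\log^2n)$.
\end{theorem}

To remove the logarithms we therefore have to go beyond monotone drawings. We do so with a recursion which draws many random arcs one after the other, each in the complement of the previous ones, and then sends them above and below a new line of punctures. This takes place inside a disk, which leads to the following extension.

\begin{theorem}\label{T:genus}
Let $\Sigma$ be a surface of genus $g$ with $n\geq2$ punctures. Then
\[2^{-29}\,n^3\leq\chi_f(\A(\Sigma))\leq\chi(\A(\Sigma))\leq4^{g+1}n^2(2g+n-2).\]
In particular, both numbers are $\Theta(n^3)$ for every fixed $g$.
\end{theorem}

\noindent{\bf Motivations.} Chromatic numbers entered the subject through the work of Bestvina, Bromberg and Fujiwara~\cite{BBF}, who needed a finite coloring of the curve graph to bound the asymptotic dimension of the mapping class group. The colorings of~\cite{GGV} are far more economical: they color a non-separating curve or arc by its homology class modulo~$2$ and by a signed area. Colorings of spheres in $3$-manifolds have since been studied along similar lines~\cite{BHOS,BFGLS}. Within a single nonzero homology class, the colorings of~\cite{GGV} are optimal and even unique. This leaves the following question.

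\begin{question}\label{Q:share}
How much can be gained by using the same color in different homology classes?
\end{question}

Theorems~\ref{T:main} and~\ref{T:pattern} answer it for arcs on punctured spheres, where the homology class of an arc is the pair of its endpoints.

A second motivation comes from graph drawing. A finite family of arcs on $S_n$ gives a drawing of a multigraph on $n$ vertices with no two edges homotopic. Such drawings were studied by Pach, Tardos and T\'oth~\cite{PTT}, and monotone ones by Gir\~ao, Illingworth, Scott and Wood~\cite{GISW}. Our results concern partitions of their edges into pairwise crossing families. For arbitrary monotone curves in the plane, of which at most $\omega$ are pairwise disjoint, the argument of Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT} gives a partition into $\omega^4$ pairwise intersecting families. Pach and Tomon~\cite{PT} proved that this order is optimal. In their setting the number of endpoints is unrestricted, so their examples do not give a bound in terms of $n$. For recent progress on the original questions of~\cite{FMP}, which we do not address, see~\cite{BFMT}.

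\medskip
\noindent{\bf Structure.} Section~\ref{S:prelim} sets up the language of digraphs used throughout. Monotone arcs are treated in Section~\ref{S:monotone}. Section~\ref{S:one} describes the recursion and analyzes it for arcs with one free end, and Section~\ref{S:two} passes to two free ends and proves the cubic lower bound. The last section gives the upper bound in arbitrary genus.

\section{Preliminaries and notations}\label{S:prelim}

We write $\Sigma_{g,n}$ for the surface of genus $g$ with $n$ punctures, so that $S_n=\Sigma_{0,n}$, and we often regard punctures as marked points. The surfaces in~\cite{GGV} have boundary components instead, along which endpoints may slide; this gives the same arc graph. We refer to~\cite{FM} for background on arcs and isotopies.

A \emph{digraph} is a set with an irreflexive relation $\prec$, which need not be transitive. We write $x\preceq y$ if $x\prec y$ or $x=y$. A graph is a digraph whose relation is symmetric, and $[t]=\{1,\dots,t\}$ is a digraph under $<$. In the \emph{product} $D\times D'$, two distinct pairs satisfy $(x,x')\prec(y,y')$ when $x\preceq y$ and $x'\preceq y'$. This product is associative and commutative. A set is \emph{independent} if it contains no two elements with $x\prec y$. Independent sets in $[t]^2$ and $[t]^3$ are called \emph{antichains}.

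By a \emph{measure} we always mean a finitely supported probability measure, and $[t]$ always carries the uniform one. For a measure $\mu$ on a digraph $D$, we set
\[\alpha(\mu)=\max\{\mu(I): I\subseteq D\text{ independent}\}\qquad\text{and}\qquad\beta(\mu)=\alpha(\mu\otimes\mu),\]
where $\mu\otimes\mu$ is the product measure on $D\times D$. For a graph $G$, we let $\chi_f(G)=\sup_\mu1/\alpha(\mu)$. By linear programming duality, this is the supremum of the usual fractional chromatic numbers of the finite subgraphs of $G$. Since color classes are independent, $\chi_f(G)\leq\chi(G)$.

A \emph{homomorphism} is a map preserving $\prec$. Products of homomorphisms are homomorphisms, and the preimage of an independent set under a homomorphism $\phi$ is independent. Hence the image measure $\phi_*\mu$ satisfies
\begin{equation}\label{E:push}
\alpha(\phi_*\mu)\leq\alpha(\mu)\qquad\text{and}\qquad\beta(\phi_*\mu)\leq\beta(\mu).
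\end{equation}
Fixing one coordinate in an independent subset of a product gives an independent subset of the other factor, so we also have
\begin{equation}\label{E:section}
\alpha(\mu\otimes\nu)\leq\alpha(\mu).
\end{equation}

\section{Monotone arcs}\label{S:monotone}

Place the punctures at the points $1,\dots,n$ of the horizontal axis of the plane. A monotone arc from $i$ to $j>i$ is the graph of a continuous function $f$ on $[i,j]$ which vanishes at $i$ and $j$ and at no integer in between. Its \emph{type} is $(i,j,\eps)$, where $\eps_k\in\{-1,1\}$ is the sign of $f(k)$ for $i<k<j$, and $\eps_k=0$ for all other $k\in[n]$.

Two distinct types $(i,j,\eps)$ and $(i',j',\eps')$ are adjacent in $\M_n$ if and only if, after possibly exchanging them,
\begin{equation}\label{E:stack}
\eps_k\leq\eps'_k\quad\text{for all integers }k\in[i,j]\cap[i',j'],
\end{equation}
see Figure~\ref{F:monotone}. This condition is necessary by the intermediate value theorem. Conversely, if it holds, we can interpolate both sign vectors linearly and push the interior of the second arc slightly upwards.

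If the point at infinity is made a puncture, distinct types are not isotopic. Indeed, for $i<k<j$, the sign $\eps_k$ is determined by the parity of the number of crossings with the vertical ray going up from $k$. So $\M_n$ is a subgraph of $\A(S_{n+1})$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\draw[thick,blue] plot[smooth] coordinates {(1,0) (2,0.4) (3,-0.5) (4,-0.5) (5,0.35) (6,0)};
\draw[thick,red] plot[smooth] coordinates {(3,0) (4,0.55) (5,0.8) (6,0.55) (7,-0.5) (8,0)};
\foreach \k in {1,...,8} {\fill (\k,0) circle (1.5pt); \node at (\k,-0.9) {\small $\k$};}
\end{tikzpicture}
\caption{Two disjoint monotone arcs. At the punctures $3,4,5,6$ their signs are $(-1,-1,1,0)$ and $(0,1,1,1)$.}
\label{F:monotone}
\end{figure}

\subsection{Upper bound}

Among monotone arcs, about $\log n$ consecutive endpoints on each side can share their colors.

\begin{lemma}\label{L:monoupper}
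We have $\chi(\M_n)=O(n^3/\log^2n)$.
\end{lemma}

\begin{proof}
Cut $[n]$ into blocks of $b=\lceil\log_2n\rceil$ consecutive punctures, the last block being possibly shorter. At most $n2^b\leq2n^2$ types have both ends in the same block, and each of them gets a color of its own.

Now consider a type $(i,j,\eps)$ with $i$ in a block $P$ and $j$ in another block $Q$. Define weights $c_k=2^{k-\min P}$ for $k\in P$, $c_k=2^{\max Q-k}$ for $k\in Q$, and $c_k=1$ otherwise. We color the type by $(P,Q,\sum_kc_k\eps_k)$. The sum has absolute value at most $n+2\cdot2^b\leq5n$, so this uses at most $\lceil n/b\rceil^2(10n+1)$ colors.

Take two types with the same blocks $P,Q$ that satisfy~\eqref{E:stack}. Note that $j$ is the first index in $Q$ where $\eps$ vanishes, and $i$ is the last such index in $P$. So if the types are distinct, then $\eps\neq\eps'$. We show that $\sum_kc_k(\eps'_k-\eps_k)>0$.

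Every index between $P$ and $Q$ at which the vectors differ contributes positively. Suppose that they differ on $Q$, and let $k$ be the first index of $Q$ where they do. Then $k\leq\min(j,j')$, so $\eps'_k-\eps_k\in\{1,2\}$. If this difference is $1$, then one of the vectors vanishes from $k$ on. In both cases $|\eps'_l-\eps_l|\leq\eps'_k-\eps_k$ for all $l>k$. Since $c_k$ exceeds the sum of the later weights in $Q$, the total contribution of $Q$ is positive. The block $P$ is symmetric, so the two types receive different colors.
\end{proof}

\subsection{Lower bound}

One end of a monotone arc is modelled by the following digraph $B_d$. Its elements are the words in the letters $-$ and $+$ of length $0,1,\dots,d-1$, and its relations are
\[u{-}v\prec u\qquad\text{and}\qquad u\prec u{+}v,\]
where $u$ and $v$ are possibly empty words and $u{\pm}v$ is the concatenation of $u$, a letter and $v$. Let $\lambda_d$ be the measure on $B_d$ given by choosing a uniform length and then uniform independent letters. The next proof uses random sampling in the manner of Clarkson and Shor~\cite{CS}.

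\begin{lemma}\label{L:binary}
For every measure $\mu$ on a digraph $D$ and all integers $d,k\geq1$,
\[\alpha(\mu\otimes\lambda_d)\leq2^{-k}+\frac{3k}{d}\,\alpha(\mu).\]
\end{lemma}

\begin{proof}
Let $I\subseteq D\times B_d$ be independent. Take a uniform random word $w$ of length $d-1$. For each \emph{level} $l\in\{0,\dots,d-1\}$, let $w_l$ be its prefix of length $l$. Any two of these prefixes are related in $B_d$. So for each $x\in D$ there is at most one level $l$ with $(x,w_l)\in I$, and we denote it by $l(x)$ when it exists. The measure of $I$ is then
\[\frac1d\,\E\,\mu\{x: l(x)\text{ exists}\}.\]

Call a level $l$ \emph{dangerous} for $x$ if $(y,w_l)\in I$ for some $y$ with $y\prec x$ or $x\prec y$. This depends only on $x$ and $w_l$. If $l$ is dangerous and $l(x)>l$, then the independence of $I$ prescribes the letter following $w_l$: it is $-$ if $y\prec x$, and $+$ if $x\prec y$. Fix $x$ and reveal the letters one at a time. We see that, with probability at most $2^{-k}$, the level $l(x)$ exists and is preceded by $k$ or more dangerous levels.

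Now fix $w$, and let $X$ be the set of those $x$ for which $l(x)$ exists and is preceded by fewer than $k$ dangerous levels. It remains to prove that $\mu(X)\leq3k\alpha(\mu)$. Select each level independently with probability $1/k$. Let $J$ consist of those $x\in X$ for which $l(x)$ is selected and no earlier level dangerous for $x$ is selected. Each $x\in X$ lies in $J$ with probability at least $\frac1k(1-\frac1k)^{k-1}\geq\frac1{3k}$.

The set $J$ is independent. Indeed, suppose that $x,y\in J$ are related, with $l(y)\leq l(x)$. Equality would contradict the independence of $I$, and otherwise $l(y)$ would be an earlier selected level which is dangerous for $x$. Hence $\mu(X)/(3k)\leq\E\,\mu(J)\leq\alpha(\mu)$.
\end{proof}

\begin{lemma}\label{L:monolower}
We have $\chi_f(\M_n)=\Omega(n^3/\log^2n)$.
\end{lemma}

\begin{proof}
Let $d=\lfloor n/3\rfloor\geq2$. To $(u,s,v)\in B_d\times[d]\times B_d$ we associate the type with endpoints $d-|u|$ and $2d+|v|$ and with the following signs. At the punctures $d+1,\dots,2d-1$, the first $s-1$ signs are positive and the others negative. The word $u$ gives the signs from the puncture $d$ leftwards, and $v$ gives them from the puncture $2d$ rightwards. By~\eqref{E:stack}, this injective map is a homomorphism to $\M_n$.

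The uniform measure on $[d]$ has $\alpha=1/d$. Applying Lemma~\ref{L:binary} twice with $k=\lceil3\log_2d\rceil$, we find that independent sets in $B_d\times[d]\times B_d$ have measure at most
\[\frac1{d^3}+\frac{3k}{d}\left(\frac1{d^3}+\frac{3k}{d^2}\right)=O\!\left(\frac{\log^2n}{n^3}\right).\]
We conclude with~\eqref{E:push}.
\end{proof}

Theorem~\ref{T:monotone} follows from Lemmas~\ref{L:monoupper} and~\ref{L:monolower}.

\section{Arcs with one free end}\label{S:one}

Let $\Delta$ be an oriented closed disk with $k\geq1$ punctures in its interior and a base point $o$ on its boundary. A \emph{tether} is a simple path from $o$ to a puncture whose interior avoids the punctures and $\partial\Delta$. When two tethers have disjoint interiors, one of them leaves $o$ to the left of the other, as seen from $o$ looking into the disk. Let $\T_k$ be the digraph of isotopy classes of tethers, where $a\prec b$ means that $a\neq b$ and that they have representatives with disjoint interiors such that $b$ leaves to the left of $a$. When $a=b$ such representatives exist too, by taking parallel copies.

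We will use the following criterion.
\begin{itemize}
\item[$(*)$] Two tethers with disjoint interiors are non-isotopic if and only if they end at different punctures or bound a disk with a puncture in its interior.
\end{itemize}
Indeed, an empty disk provides an isotopy. If the disk contains a puncture, then a path from this puncture to $\partial\Delta\setminus\{o\}$ crosses the two tethers with different parities, and these parities are isotopy invariants.

\subsection{Two constructions}

The first construction sends tethers above and below a line of new punctures.

\begin{lemma}\label{L:row}
For all $k,t\geq1$, there is a homomorphism $[t]\times\T_k\to\T_{k+t-1}$.
\end{lemma}

\begin{proof}
On a horizontal line, place from left to right a point $o$, then $t-1$ punctures, then a point $o'$. Let $\Delta'$ be a round disk with $k$ punctures whose leftmost point is $o'$. Let $\Delta$ be a large round disk containing all of this, whose leftmost point is $o$. For $s\in[t]$, let $\gamma_s$ be a monotone path from $o$ to $o'$ passing above the first $s-1$ punctures and below the others. We map $(s,a)$ to the tether of $\Delta$ that follows $\gamma_s$ and then the tether $a$ of $\Delta'$.

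Suppose that $(s,a)\prec(s',a')$. We can draw $\gamma_{s'}$ strictly above $\gamma_s$ except at the ends, and draw $a$ and $a'$ with disjoint interiors so that $a'$ leaves $o'$ above $a$, as in Figure~\ref{F:row}. The two concatenations touch at $o'$ without crossing, so we can push them apart there. The second one leaves $o$ to the left of the first. If they end at the same puncture, the disk that they bound consists of the region between $\gamma_s$ and $\gamma_{s'}$ and the region between $a$ and $a'$, joined by a thin neck. It contains a puncture because $s<s'$ or $a\neq a'$. So the two tethers are distinct by~$(*)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\draw[gray] (5.2,0) circle (1.2);
\draw[thick,blue] plot[smooth] coordinates {(0,0) (1,0.3) (2,-0.4) (3,-0.5) (4,0)};
\draw[thick,red] plot[smooth] coordinates {(0,0) (1,0.7) (2,0.7) (3,0.5) (4,0)};
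\draw[thick,blue] plot[smooth] coordinates {(4,0) (4.9,-0.55) (5.7,-0.45)};
\draw[thick,red] plot[smooth] coordinates {(4,0) (5.1,0.7) (5.9,0.25)};
\foreach \k in {1,2,3} {\fill (\k,0) circle (1.5pt);}
\fill (5.7,-0.45) circle (1.5pt);
\fill (5.9,0.25) circle (1.5pt);
\fill (5.0,0.05) circle (1.5pt);
\node[left] at (0,0) {$o$};
\node at (3.8,0.45) {$o'$};
\node at (2,0.98) {$\gamma_4$};
\node at (2.5,-0.78) {$\gamma_2$};
\node at (5.2,0.92) {$a'$};
\node at (5.1,-0.8) {$a$};
\node at (6.7,0) {$\Delta'$};
\end{tikzpicture}
\caption{The tethers associated to $(2,a)\prec(4,a')$, before they are pushed apart at $o'$.}
\label{F:row}
\end{figure}

The second construction rests on the fact that the complement of a tether, however complicated, is again a disk with only one puncture fewer. For a digraph $D$, let $D^{\leq t}$ be the digraph of words of length $1,\dots,t$ with letters in $D$, with the following relations:
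\begin{itemize}
\item $u\prec v$ whenever $u$ is a proper prefix of $v$;
\item $ux\prec uy$ whenever $x\prec y$ in $D$ and $u$ is a possibly empty word of length less than $t$.
\end{itemize}
Graphs built on a tree of histories in this way are familiar from on-line coloring games, see Krawczyk and Walczak~\cite{KW}.

\begin{lemma}\label{L:fan}
For all $k,t\geq1$, there are homomorphisms $\T_k\to\T_{k+1}$ and $\T_k^{\leq t}\to\T_{k+t-1}$.
\end{lemma}

\begin{proof}
Both parts rely on the following claim, which contains the first.

\medskip
\noindent{\bf Claim.} For every $k\geq1$ and $a\in\T_{k+1}$, there is a homomorphism $\iota_a\colon\T_k\to\T_{k+1}$ with $a\prec\iota_a(b)$ for all $b\in\T_k$.

\medskip
\noindent\emph{Proof of the claim.} Cutting $\Delta$ along $a$ gives a disk with $k$ punctures and two copies of $o$ on its boundary. Shrink this disk slightly, keeping only the left copy of $o$ in place. We obtain a disk $\Delta'\subseteq\Delta$ which contains the $k$ remaining punctures, meets $a\cup\partial\Delta$ only at $o$, and lies to the left of $a$ there. Let $\iota_a$ be induced by the inclusion of $\Delta'$ in $\Delta$. By~$(*)$, it is a homomorphism and $a\prec\iota_a(b)$ for all $b$. \hfill$\blacksquare$

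\medskip
We define $\phi_t\colon\T_k^{\leq t}\to\T_{k+t-1}$ by induction, with $\phi_1$ the identity. Given $\phi_t$, choose a homomorphism $\psi\colon\T_k\to\T_{k+t}$. For a letter $x$ and a nonempty word $u$, put
\[\phi_{t+1}(x)=\psi(x)\qquad\text{and}\qquad\phi_{t+1}(xu)=\iota_{\psi(x)}(\phi_t(u)).\]
Relations between one-letter words are preserved by $\psi$, and the relations $x\prec xu$ are preserved by the claim. Every other relation has the form $xu\prec xv$ with $u\prec v$, and is preserved by $\iota_{\psi(x)}\circ\phi_t$.
\end{proof}

\subsection{Independent sets}

For a measure $\mu$ on $D$, let $\mu^{\leq t}$ be the law of a word whose length is uniform in $[t]$ and whose letters are independent with law $\mu$. Let $\mu^{(t)}$ be the measure on $[t]\times D^{\leq t}$ which is the product of the uniform measure and $\mu^{\leq t}$.

The prefixes of a random word form a chain, and yet each of them ends with a fresh sample of $\mu$. Along this chain, an independent set must behave both like a monotone sequence and like a sparse random set. We exploit this with a version of Hammersley's first moment bound on monotone subsequences~\cite{Ham}.

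\begin{lemma}\label{L:one}
For every measure $\mu$ on a digraph $D$ and every $t\geq1$, we have $\alpha(\mu^{(t)})\leq\frac3t\sqrt{\alpha(\mu)}$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(\mu)$, and let $I\subseteq[t]\times D^{\leq t}$ be independent. Sample $x_1,\dots,x_t$ independently from $\mu$, and put
\[L=\{(s,i)\in[t]^2:(s,x_1\cdots x_i)\in I\}.\]
Then $L$ is an antichain, and the measure of $I$ is $\E|L|/t^2$.

For fixed $s$ and $x_1,\dots,x_{i-1}$, the values of $x_i$ for which $(s,i)\in L$ form an independent set of $D$. So $(s,i)\in L$ has conditional probability at most $\alpha$. The elements of an antichain $A\subseteq[t]^2$ have distinct second coordinates, and conditioning on them in increasing order gives $\Pr(A\subseteq L)\leq\alpha^{|A|}$. An antichain of size $k$ is determined by its two projections, which both have size $k$. Therefore
\[\E\,2^{|L|}=\sum_A\Pr(A\subseteq L)\leq\sum_{k=0}^t\binom tk^2\alpha^k\leq(1+\sqrt\alpha)^{2t}\leq e^{2t\sqrt\alpha}.\]
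By Jensen's inequality, $\E|L|\leq2t\sqrt\alpha/\ln2\leq3t\sqrt\alpha$.
\end{proof}

\section{Arcs with two free ends}\label{S:two}

An arc is obtained by joining two tethers at their base points.

\begin{lemma}\label{L:glue}
If $n\geq2k+1$, there is a homomorphism $\T_k\times\T_k\to\A(\Sigma_{g,n})$ whose image consists of arcs with distinct endpoints.
\end{lemma}

\begin{proof}
Choose an open disk in the surface containing exactly $2k$ punctures. Identify it with the plane so that $k$ punctures lie in a round disk $\Delta$ whose leftmost point $o$ is the origin, and the others are their mirror images in the vertical axis. We map $(a,b)$ to the union of $b$ and the mirror image of $a$.

Suppose that $(a,b)\prec(a',b')$. We can draw the two arcs so that their interiors meet only at $o$, with the second above the first on both sides of $o$. So we can push them apart. If they have the same endpoints, they bound a disk in the plane, and this disk contains a puncture by~$(*)$. A path from this puncture to a puncture outside the plane crosses the two arcs with different parities, so they are not isotopic.
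\end{proof}

It thus remains to find measures on $\T_k$ for which $\beta$ is small. The proof of Lemma~\ref{L:one} does not extend directly. With two random words, a pair of prefixes can be longer than another pair in the first word and shorter in the second, and there is then no order in which to condition. We use a second moment argument instead, based on the standard decomposition of a process with two time parameters into martingale differences (see Cairoli and Walsh~\cite{CW}). The orthogonality that we need is checked in the proof.

\begin{lemma}\label{L:two}
Let $\mu$ be a measure on a digraph $D$, and let $r$ be a positive divisor of $t$. Then
\[\beta(\mu^{(t)})\leq\frac6r\,\beta(\mu)+\frac{3}{t^3}\left(r+2t\sqrt{\alpha(\mu)}\right)^2.\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(\mu)$, $\beta=\beta(\mu)$ and $h=t/r$. By~\eqref{E:section}, we may drop one of the two factors $[t]$. So it suffices to bound the measure of an independent set $I\subseteq[t]\times D^{\leq t}\times D^{\leq t}$. Sample $x_1,\dots,x_t,y_1,\dots,y_t$ independently from $\mu$, and put
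\[L=\{(s,i,j)\in[t]^3:(s,\,x_1\cdots x_i,\,y_1\cdots y_j)\in I\}.\]
Then $L$ is an antichain, and the measure of $I$ is $\ell/t^3$, where $\ell=\E|L|$. Cut $[t]^3$ into $r^3$ cubes of side $h$, and let $N_C=|L\cap C|$ for each cube $C$.

\medskip
\noindent{\bf Claim.} For each cube $C$, there is a random variable $M_C$ such that
\[N_C\leq h^3\beta+M_C\qquad\text{and}\qquad\E M_C^2\leq(1+2h\sqrt\alpha)^2\,\E N_C.\]

We first deduce the lemma. Index the cubes by $[r]^3$. As $L$ is an antichain, it cannot meet two cubes whose indices differ by a nonzero multiple of $(1,1,1)$. So it meets at most $r^3-(r-1)^3\leq3r^2$ cubes. Summing the claim over these cubes and using the Cauchy--Schwarz inequality gives
\[|L|\leq3r^2h^3\beta+\sqrt3\,r\Big(\sum_CM_C^2\Big)^{1/2},\]
where the last sum is extended to all cubes. We take expectations, using the concavity of the square root and $\sum_C\E N_C=\ell$:
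\[\ell\leq\frac{3t^3\beta}{r}+\sqrt3\,(r+2t\sqrt\alpha)\sqrt\ell\leq\frac{3t^3\beta}{r}+\frac32(r+2t\sqrt\alpha)^2+\frac\ell2.\]
This rearranges to the required bound on $\ell/t^3$.

\medskip
\noindent\emph{Proof of the claim.} Write $C=S\times P\times Q$. Below, $i$ ranges over $P$ and $j$ over $Q$. Let $Z_{ij}$ be the number of $s\in S$ with $(s,i,j)\in L$, so that $N_C=\sum_{i,j}Z_{ij}$. The variable $Z_{ij}$ depends only on $x_1,\dots,x_i$ and $y_1,\dots,y_j$. It takes values in $\{0,1\}$ because $L$ is an antichain.

Let $E_i$ denote averaging over $x_i$ with all other variables fixed, and let $F_j$ denote averaging over $y_j$. These operators are commuting orthogonal projections for the norm $\|Z\|=(\E Z^2)^{1/2}$, and they preserve expectations. For fixed $s$ and fixed earlier letters, the pairs $(x_i,y_j)$ for which $(s,i,j)\in L$ form an independent set of $D\times D$. Fixing also one of $x_i$ and $y_j$ leaves an independent set of $D$. Summing over $s\in S$, we get the pointwise bounds
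\begin{equation}\label{E:local}
E_iZ_{ij}\leq h\alpha,\qquad F_jZ_{ij}\leq h\alpha,\qquad E_iF_jZ_{ij}\leq h\beta.
\end{equation}
We now write $N_C=\sum_{i,j}E_iF_jZ_{ij}+U+V+W$, where
\[U=\sum_{i,j}(1-E_i)(1-F_j)Z_{ij},\qquad V=\sum_{i,j}(1-E_i)F_jZ_{ij},\qquad W=\sum_{i,j}E_i(1-F_j)Z_{ij},\]
and we put $M_C=U+V+W$. The first inequality of the claim follows from~\eqref{E:local}.

The terms of $U$ are pairwise orthogonal. Indeed, if $i<i'$, the term indexed by $(i,j)$ does not depend on $x_{i'}$, while the term indexed by $(i',j')$ has average zero over $x_{i'}$. The same argument applies if $j<j'$. Hence
\[\|U\|^2\leq\sum_{i,j}\|Z_{ij}\|^2=\E N_C.\]

Next, $V=\sum_i(1-E_i)R_i$ with $R_i=\sum_jF_jZ_{ij}$. Since $R_i$ does not depend on $x_{i'}$ for $i'>i$, these terms are also pairwise orthogonal. By~\eqref{E:local} we have $0\leq R_i\leq h^2\alpha$, and so
\[\|V\|^2\leq\sum_i\|R_i\|^2\leq h^2\alpha\sum_i\E R_i=h^2\alpha\,\E N_C.\]
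By symmetry, $\|W\|^2\leq h^2\alpha\,\E N_C$. The triangle inequality gives the second inequality of the claim.
\end{proof}

We can now run the recursion. Each step doubles the number of punctures, so it has to divide the bound on $\alpha$ by $4$ and the bound on $\beta$ by $8$.

\begin{lemma}\label{L:recursion}
For every power of two $t$, there is a measure $\mu$ on $\T_{2t}$ with
\[\alpha(\mu)\leq\frac{144}{t^2}\qquad\text{and}\qquad\beta(\mu)\leq\frac{2^{20}}{t^3}.\]
\end{lemma}

\begin{proof}
For $t=1$ any measure works. Suppose that $\mu$ works for $t$. Lemmas~\ref{L:row} and~\ref{L:fan} give homomorphisms
\[[t]\times\T_{2t}^{\leq t}\longrightarrow[t]\times\T_{3t-1}\longrightarrow\T_{4t-2}\longrightarrow\T_{4t}.\]
Let $\mu'$ be the image of $\mu^{(t)}$ under their composition. By~\eqref{E:push} and Lemma~\ref{L:one},
\[\alpha(\mu')\leq\frac3t\cdot\frac{12}{t}=\frac{144}{(2t)^2}.\]
If $t<64$, the bound $\beta(\mu')\leq2^{20}/(2t)^3$ is trivial. Otherwise, \eqref{E:push} and Lemma~\ref{L:two} with $r=64$ give
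\[(2t)^3\beta(\mu')\leq8\cdot\frac6{64}\cdot2^{20}+24\,(64+24)^2=\frac34\cdot2^{20}+185856\leq2^{20}.\qedhere\]
\end{proof}

\begin{lemma}\label{L:lower}
For $n\geq2$, there is a measure $\nu$ on $\A(\Sigma_{g,n})$, supported on arcs with distinct endpoints, with $\alpha(\nu)\leq2^{29}/n^3$.
\end{lemma}

\begin{proof}
This is trivial for $n\leq4$. Otherwise, let $t$ be the largest power of two with $4t+1\leq n$, so that $n\leq8t$. Take $\mu$ from Lemma~\ref{L:recursion}, and let $\nu$ be the image of $\mu\otimes\mu$ under the homomorphism of Lemma~\ref{L:glue}. Then $\alpha(\nu)\leq\beta(\mu)\leq2^{20}/t^3\leq2^{29}/n^3$.
\end{proof}

Theorem~\ref{T:main} follows from Lemma~\ref{L:lower} and the upper bound of~\cite{GGV}, which is also the case $g=0$ of Lemma~\ref{L:upper} below.

\begin{proof}[Proof of Theorem~\ref{T:pattern}]
By~\cite[Section~7]{GGV}, the arcs joining two given distinct punctures of $S_n$ can be colored with $n-2$ colors. Using separate colors for the $m$ edges of $H$ gives the upper bound.

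For the lower bound, choose for each permutation of the punctures a homeomorphism of $S_n$ inducing it. Let $\bar\nu$ be the average of the images of the measure of Lemma~\ref{L:lower} under these homeomorphisms. We still have $\alpha(\bar\nu)\leq2^{29}/n^3$. Under $\bar\nu$ the pair of endpoints is uniform, so $\A_H$ has measure $m/\binom n2$. After conditioning on $\A_H$, every independent set has measure at most
\[\frac{2^{29}}{n^3}\cdot\frac1m\binom n2\leq\frac{2^{28}}{nm}.\qedhere\]
\end{proof}

\begin{remark}
Taking for $H$ a star shows that the arcs with exactly one endpoint at a given puncture have chromatic number $\Theta(n^2)$. For $n=4$, this number is computed in~\cite{GGV} and equals~$4$.
\end{remark}

\section{Surfaces with genus}\label{S:genus}

Lemma~\ref{L:lower} holds in every genus, so only the upper bound is missing. We obtain it by adapting the coloring by homology and area of~\cite{GGV}.

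\begin{lemma}\label{L:upper}
For $n\geq2$, we have $\chi(\A(\Sigma_{g,n}))\leq4^{g+1}n^2(2g+n-2)$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_{g,n}$ as the complement of a set $P$ of $n$ points in a closed surface $\overline\Sigma$, and put $\kappa=2g+n-2$. Give $\Sigma$ a complete hyperbolic metric of area $2\pi\kappa$ and represent all arcs by geodesics. Any family of disjoint arcs extends to an ideal triangulation, so the area of each of its complementary regions is a positive multiple of $\pi$. We use different colors for non-separating and separating arcs.

\medskip
\noindent{\bf Non-separating arcs.} Once oriented, such an arc has a nonzero class in the torsion-free group $H_1(\overline\Sigma,P;\Z)\cong H^1(\Sigma;\Z)$. Choose one class from each pair $\{v,-v\}$, orient the arcs accordingly, and pick a reference arc in each class that occurs. Let $a$ be an arc with reference arc $a_0$. Since they are homologous, there is a locally constant integer function $w_a$ on $\Sigma\setminus(a\cup a_0)$ which jumps by $1$ across $a$ and by $-1$ across $a_0$, from right to left. It is unique up to adding an integer, so its integral $A(a)$ is well defined modulo $2\pi\kappa$.

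We color $a$ by its class modulo~$2$ and by the interval $[q\pi,(q+1)\pi)$, $0\leq q<2\kappa$, containing $A(a)$. There are $4^g$ classes modulo~$2$ with a given boundary, so this uses at most $2\kappa\,4^g\big(\binom n2+1\big)$ colors.

Let $a$ and $b$ be adjacent and have the same class modulo~$2$. Then $a\cup b$ separates $\Sigma$, although neither arc does. So the complement has two components $R$ and $R'$, and each is bounded by one side of $a$ and one side of $b$. It follows that the integral classes of $a$ and $b$ agree up to sign, and hence agree by our choice of orientations. As this class is not its own negative, $\partial R=\pm(a-b)$. Therefore $A(a)-A(b)=\pm\operatorname{area}(R)$ modulo $2\pi\kappa$. Both $R$ and $R'$ have area at least $\pi$, so $a$ and $b$ have different colors.

\medskip
\noindent{\bf Separating arcs.} For each puncture $p$, fix another puncture $p'$. A separating arc $a$ has both ends at the same puncture $p$, and we let $R_a$ be its side that does not contain $p'$. Since $a$ is essential, $R_a$ contains a puncture other than $p$ or has positive genus. In the first case, we label $a$ by such a puncture. Otherwise, we choose two closed curves in $R_a$ that cross once, and label $a$ by the class in $H_1(\overline\Sigma;\Z/2)$ of one of them. We color $a$ by $p$, the area of $R_a$ and the label. This uses at most $2\kappa n(n+4^g)$ colors.

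If $a$ and $b$ are adjacent and based at the same puncture, then $R_a$ and $R_b$ are nested or disjoint. If they are nested, their areas differ. If they are disjoint, their labels differ: they share no puncture other than $p$, and no curve in $R_b$ crosses a curve in $R_a$.

\medskip
Since $n\geq2$, the total number of colors is at most $2\kappa\,4^g\big(\binom n2+1+n^2+n\big)\leq4^{g+1}\kappa n^2$.
\end{proof}

Theorem~\ref{T:genus} follows from Lemmas~\ref{L:lower} and~\ref{L:upper}.

We have not tried to optimize the constants. On the sphere, the coloring of~\cite{GGV} uses $(\frac12+o(1))n^3$ colors. We do not know whether $\chi(\A(S_n))/n^3$ converges, nor whether the constant $\frac12$ can be lowered.

\end{document}
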